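\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Au}{\mathcal{A}_u}
\newcommand{\RNP}{\mathrm{RNP}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\title[Polynomials attaining their norms under every renorming]{POLYNOMIALS AND HOLOMORPHIC FUNCTIONS ATTAINING THEIR NORMS UNDER EVERY RENORMING}
\author{Claude}
\date{Autonomous unpublished manuscript}

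\keywords{Norm attaining polynomials, Bishop-Phelps type theorems, Radon-Nikod\'ym property, variational principles}
\subjclass[2020]{Primary: 46G25, 46B22. Secondary: 46G20, 46B03, 47H60}

\begin{document}

\begin{abstract}
By theorems of Bourgain and Huff, a Banach space has the Radon-Nikod\'ym property if and only if norm attaining operators are dense for every equivalent norm and every range space. We show that this characterization fails for polynomials of every degree greater than one. For each $k\ge2$ we construct a separable space, real or complex, on which the Bishop-Phelps theorem for $N$-homogeneous polynomials holds for all renormings and all ranges exactly when $N\ge k$. These spaces even fail the convex point of continuity property. The proof rests on a martingale characterization of the spaces in which the Bourgain-Stegall variational principle holds with perturbations of degree $k$. We also prove that $X$ has the Radon-Nikod\'ym property as soon as norm attaining operators from $X$ into itself are dense for every equivalent norm.
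\end{abstract}

\maketitle

\section{Introduction}

Bishop and Phelps \cite{BP} proved that every functional on a Banach space is a limit of norm attaining ones. Lindenstrauss \cite{Li} showed that this fails for operators, and that denseness is restored if the norm is allowed to be attained in the bidual. For polynomials, the Bishop-Phelps theorem fails already in the scalar-valued case \cite{AAP,JP}. Carando and Mazzitelli \cite{CM} gave counterexamples for non-homogeneous polynomials and for vector-valued holomorphic functions. They also proved Lindenstrauss type theorems for both classes when the dual of the domain is separable and has the approximation property. Recently, Falc\'o \cite{Fa} established the Lindenstrauss theorem for homogeneous polynomials between arbitrary Banach spaces.

This leaves the problem of deciding on which spaces the bidual is not needed. Let us say that $X$ has the \emph{Bishop-Phelps property in degree $N$} if, for every equivalent norm on $X$ and every Banach space $Y$, the norm attaining $N$-homogeneous polynomials from $X$ to $Y$ are dense. In degree one, this is exactly the Radon-Nikod\'ym property (RNP), by the theorems of Bourgain \cite{Bo} and Huff \cite{Hu}. Through Stegall's variational principle \cite{St}, the RNP also gives the Bishop-Phelps property in every degree, as well as its holomorphic version; see Choi and Kim \cite{CK}, Acosta, Alaminos, Garc\'ia and Maestre \cite{AAGM}, and Choi, Lee and Song \cite{CLS}. One might expect the converse, particularly since in the examples of \cite{JP,CM} denseness is lost as the degree increases. Our main result shows that the converse fails, and that no two degrees define the same class of spaces (see Section~\ref{sec:def} for notation).

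\medskip
\noindent\textbf{Theorem A.} \emph{For each $k\ge2$ and either scalar field there is a separable Banach space $X_k$, failing the convex point of continuity property and hence the RNP, such that:}
\begin{enumerate}
\item[(a)] \emph{For every equivalent norm on $X_k$, every Banach space $Y$ and every $N\ge k$, norm attaining mappings are dense in $\cP(^NX_k;Y)$, in $\cP_N(X_k;Y)$ and in $\Au(X_k;Y)$.}
\item[(b)] \emph{For a suitable equivalent norm on $X_k$ and every $1\le N<k$, norm attaining mappings are dense neither in $\cP(^NX_k;X_k)$ nor in $\cP_N(X_k;X_k)$.}
\end{enumerate}
\medskip

Part (a) comes from a polynomial version of the Radon-Nikod\'ym property, denoted $\RNP_k$. It asks for the convergence of the bounded processes that polynomials of degree at most $k$ cannot distinguish from martingales. This is the exact condition for a Bishop-Phelps theorem of degree $k$ on closed bounded sets.

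\medskip
\noindent\textbf{Theorem B.} \emph{A Banach space $X$ has the $\RNP_k$ if and only if, for every nonempty closed bounded set $A\subset X$, the polynomials whose modulus attains its supremum on $A$ are dense in $\cP_k(X)$. Moreover,}
$$\RNP=\RNP_1\ \Longrightarrow\ \RNP_2\ \Longrightarrow\ \RNP_3\ \Longrightarrow\ \cdots$$
\emph{and none of these implications can be reversed.}
\medskip

Part (b) comes from a general renorming, which has two further consequences. The first improves Huff's theorem, in which the domain and the range carry different norms. The second extends the counterexample on $c_0$ from \cite{CM}, up to renorming, to a class that includes all spaces containing $c_0$ or $L_1$.

\medskip
\noindent\textbf{Theorem C.} \emph{Let $X$ be a Banach space.}
\begin{enumerate}
\item[(a)] \emph{$X$ has the RNP if and only if, for every equivalent norm, norm attaining operators are dense in $\mathcal L(X;X)$.}
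\item[(b)] \emph{If $X$ fails the complete continuity property, then it has an equivalent norm for which norm attaining mappings are not dense in any of the spaces $\cP(^NX;X)$, $\cP_N(X;X)$ $(N\ge1)$ and $\Au(X;X)$.}
\end{enumerate}
\medskip

In Section~\ref{sec:var} we prove the variational principle and the resulting Bishop-Phelps theorems. The argument follows Bourgain's iteration \cite{Bo}. Its closest relatives are the plurisubharmonic principles of Ghoussoub, Lindenstrauss and Maurey \cite{GLM,GM}, and the study of pluriharmonic dentability by Ghoussoub, Maurey and Schachermayer \cite{GMS}.

In Section~\ref{sec:con} we construct $X_k$. It contains a balanced version of the Poulsen type set of Argyros, Odell and Rosenthal \cite{AOR}, and its norm is obtained by real interpolation, in the spirit of Pisier and Xu \cite{PX}. The new ingredient is to view this set through a Markov chain. The probability that $k$ independent paths meet infinitely often is a polynomial of degree $k$, and it measures the distance of a pointwise limit from the space. Section~\ref{sec:neg} contains the negative results and completes the proofs of the three theorems.

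\section{Definitions and preliminary results}\label{sec:def}

We use the notation of \cite{CM}. The dual of $X$ is $X'$ and its closed unit ball is $B_X$. We write $\cP(^NX;Y)$ and $\cP_N(X;Y)$ for the continuous polynomials from $X$ to $Y$ which are $N$-homogeneous and of degree at most $N$, respectively. The space $\Au(X;Y)$ consists of the uniformly continuous mappings on $B_X$ that are holomorphic in its interior; polynomials are dense in it. All these spaces carry the supremum norm on $B_X$, and $Y$ is omitted when it is the scalar field $\K$. Statements about $\Au$ refer to complex spaces. Everything else holds for both fields.

For fixed $k$, the supremum norms over any two balls are equivalent on $\cP_k(X)$. They control the homogeneous parts, the associated multilinear forms and the Lipschitz constants on bounded sets. Also, $\cP_k(X)$ is isometrically the dual of a space $G_k$ that contains the evaluations $\delta_x$ \cite[Lemma 2.2]{CM}.

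A space has the \emph{convex point of continuity property} if each nonempty closed bounded convex subset has nonempty relatively weakly open subsets of arbitrarily small diameter. It has the \emph{complete continuity property} if every operator from $L_1[0,1]$ into it maps weakly null sequences to norm null ones. For the RNP and vector-valued martingales we refer to \cite{DU}.

\subsection*{Quasi-martingales of degree $k$}

Let $(\cF_n)_{n\ge0}$ be an increasing sequence of finite $\sigma$-algebras on a probability space. Null atoms are discarded.

\begin{definition}
A uniformly bounded adapted sequence $(z_n)$ with values in $X$ is a \emph{quasi-martingale of degree $k$} if there is a summable sequence $(\eta_n)$ such that
\begin{equation}\label{eq:qm}
\bigl|\EE(q(z_{n+1})\mid\cF_n)-q(z_n)\bigr|\le\eta_n\|q\|\qquad(q\in\cP_k(X),\ n\ge0).
\end{equation}
The space $X$ has the $\RNP_k$ if every such sequence converges in norm almost surely.
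\end{definition}

Put $r_n=\sum_{j\ge n}\eta_j$. Summing \eqref{eq:qm}, for each bounded stopping time $\tau\ge n$ we get
\begin{equation}\label{eq:stop}
\bigl|\EE(q(z_\tau)\mid\cF_n)-q(z_n)\bigr|\le r_n\|q\|.
\end{equation}
Testing \eqref{eq:qm} with linear functionals shows that $(z_n)$ is the sum of a bounded martingale and a uniformly convergent sequence. Hence $x'(z_n)$ converges almost surely for each $x'\in X'$, and $\RNP_1$ is the usual RNP. Bounded operators preserve quasi-martingales of degree $k$, so the $\RNP_k$ is an isomorphic property. Clearly it implies the $\RNP_{k+1}$.

\subsection*{Thick sets}

The counterexamples will be produced by the following sets.

\begin{definition}
Let $N\in\N\cup\{\infty\}$. A nonempty bounded set $C\subset X$ is \emph{$N$-thick}, with constant $c>0$, if
\begin{equation}\label{eq:thick}
\re q(x)\le\sup\{\re q(y):\ y\in C,\ \dist(y,L)>c\}
\end{equation}
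for every $x\in C$, every finite-dimensional subspace $L\subset X$ and every scalar polynomial $q$ of degree at most $N$.
\end{definition}

\begin{remark}\label{rem:thick}\rm
Inequality \eqref{eq:thick} passes to uniform limits of such polynomials. If $C$ is $N$-thick with constant $c$, then so is $\overline C$, while $rC$ has constant $rc$ for $r>0$. The set $C+B$ is $N$-thick with constant $c$ for every nonempty bounded $B$: for $b\in B$, apply \eqref{eq:thick} to $q(\cdot+b)$ and $L+\K b$. If $\Pi$ is a projection with finite-dimensional kernel, then $\Pi C$ is $N$-thick in $\Pi X$: use $q\circ\Pi$ and $L+\ker\Pi$. Finally, projecting $L$ shows that a set which is $N$-thick in a complemented subspace is $N$-thick in the whole space.
\end{remark}

\section{A variational principle and the Bishop-Phelps type theorems}\label{sec:var}

The following theorem contains the equivalence stated in Theorem B.

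\begin{theorem}\label{th:var}
For a Banach space $X$ and $k\in\N$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] $X$ has the $\RNP_k$.
\item[\rm(ii)] If $A\subset X$ is nonempty, closed and bounded, and $f\colon A\to\mathbb R$ is upper semicontinuous and bounded above, then $f+|q|$ attains its supremum on $A$ for all $q$ in a dense $G_\delta$ subset of $\cP_k(X)$.
\item[\rm(iii)] If $A\subset X$ is nonempty, closed and bounded, then $|q|$ attains its supremum on $A$ for a dense set of $q\in\cP_k(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). After rescaling the norm, we may assume that $A\subset B_X$. Write
$$S(q,\alpha)=\Bigl\{x\in A:\ f(x)+|q(x)|>\sup_A(f+|q|)-\alpha\Bigr\}.$$
For $c>0$, let $U_c$ be the set of those $q$ for which some $S(q,\alpha)$, $\alpha>0$, has diameter at most $2c$. This set is open. If $q\in\bigcap_mU_{1/m}$, then maximizing sequences for $f+|q|$ are Cauchy, so the supremum is attained. By Baire's theorem, it is enough to show that each $U_c$ is dense.

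Suppose that the closed ball of center $q_0$ and radius $\varepsilon$ misses $U_c$, and define
$$A_n=\bigcup\bigl\{S(q,8^{-n}):\ \|q-q_0\|\le\varepsilon(1-2^{-n})\bigr\}\qquad(n\ge0).$$
We claim that for $x\in A_n$ and $h\in B_{\cP_k(X)}$ there is $y\in A_{n+1}$ with
\begin{equation}\label{eq:claim}
\|y-x\|>c\qquad\text{and}\qquad\re h(x)-\re h(y)\le(1+8/\varepsilon)2^{-n}.
\end{equation}
Let $x\in S(q,8^{-n})$, with $q$ as in the definition of $A_n$, and write $q(x)=\lambda|q(x)|$ with $|\lambda|=1$. Put $t=\varepsilon2^{-n-2}$ and $p=q+t\lambda(1+2^{-n}h)$. Then $\|p-q_0\|\le\varepsilon(1-2^{-n-1})$. Thus $S(p,8^{-n-1})$ lies in $A_{n+1}$ and, having diameter greater than $2c$, contains a point $y$ with $\|y-x\|>c$. Since $1+\re a\le|1+a|\le1+\re a+|a|^2$ for every scalar $a$, we have
\begin{align*}
f(y)+|p(y)|&\le f(x)+|q(x)|+8^{-n}+t\bigl(1+2^{-n}\re h(y)+4^{-n}\bigr),\\
f(y)+|p(y)|&\ge f(x)+|q(x)|-8^{-n}+t\bigl(1+2^{-n}\re h(x)\bigr).
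\end{align*}
Comparing both lines gives \eqref{eq:claim}.

Apply the Hahn-Banach theorem in $G_k$. By the claim, for each $x\in A_n$ some convex combination of evaluations $\delta_y$, with $y\in A_{n+1}$ and $\|y-x\|>c$, lies within $\eta_n=2(1+8/\varepsilon)2^{-n}$ of $\delta_x$. Start at a point of $A_0$ and use the coefficients of these combinations as transition probabilities. This yields a quasi-martingale of degree $k$ with $\|z_{n+1}-z_n\|>c$ for all $n$, contrary to (i).

The implication (ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). Let $(z_n)$ be a quasi-martingale of degree $k$ that diverges with positive probability. Write $X=V\oplus\K e$, where $V=\ker e'$ and $e'(e)=1$. Since $e'(z_n)$ converges almost surely, we may project and assume that $z_n$ takes values in $V$.

Let $L_j$ be the finite-dimensional span of the values of $z_0,\dots,z_j$. Countably many functionals separate the points of $\overline{\bigcup_jL_j}$, and each of them converges almost surely along $(z_n)$. So almost every relatively compact trajectory converges. Consequently, for some $c>0$ the event
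$$\Omega_0=\bigl\{\limsup_n\dist(z_n,L_j)>c\ \text{ for all }j\bigr\}$$
has positive probability.

Call a pair $(n,B)$, with $B$ an atom of $\cF_n$, \emph{$i$-good} if $r_n\le2^{-i}$ and $\PP(\Omega_0\mid B)>1-2^{-i}$. Its \emph{value} is that of $z_n$ on $B$. By L\'evy's theorem, almost every point of $\Omega_0$ lies in $i$-good atoms at all large times. We construct nonempty finite families of $i$-good pairs, with sets of values $F_i$, beginning with one $1$-good pair.

Given the first $i$ families, choose $j$ with $F_1\cup\dots\cup F_i\subset L_j$. For each $(n,B)$ in the $i$th family, let $\tau$ be the first time $m\ge n$ at which the current atom is $(i+1)$-good and $\dist(z_m,L_j)>c$. This time is almost surely finite on $\Omega_0$. Hence $\PP(\tau\le T\mid B)>1-2^{-i}$ for some $T\ge n$. Put in the next family all pairs at which a trajectory in $B$ stops by time $T$. Points of different sets $F_i$ are then more than $c$ apart. Moreover, \eqref{eq:stop} for $\min(\tau,T)$ gives a constant $M$ such that
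\begin{equation}\label{eq:levels}
\max_{F_i}|q|\le\max_{F_{i+1}}|q|+M2^{-i}\|q\|\qquad(q\in\cP_k(V),\ i\ge1).
\end{equation}

Let $p$ range over a small ball of $\cP_k(X)$ centered at $e'$. For $u\in\bigcup_iF_i$ and $t\in[1/2,1]$, the number $p(u+te)$ is uniformly close to $t$, and its derivative in $t$ is uniformly close to $1$. So, if the ball is small enough, $\frac{d}{dt}|p(u+te)|\ge1/2$. Let $m_i$ be the maximum of $|p|$ on $F_i+(1-1/i)e$. By \eqref{eq:levels},
$$m_{i+1}\ge m_i-M'2^{-i}+\frac1{2i(i+1)}\qquad(i\ge2),$$
with $M'$ independent of $p$. Thus $m_{i+1}>m_i$ for all $i\ge i_0$, where $i_0$ does not depend on $p$. The set $A=\bigcup_{i\ge i_0}(F_i+(1-1/i)e)$ is closed and bounded, and none of these functions $|p|$ attains its supremum on it.
\end{proof}

We now pass to vector-valued mappings by means of rank-one perturbations, as in \cite{CK,AAGM}. The homogeneous case needs an additional step.

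\begin{corollary}\label{cor:BP}
Suppose that $X$ has the $\RNP_k$ and let $N\ge k$. For every equivalent norm on $X$ and every Banach space $Y$, norm attaining mappings are dense in $\cP(^NX;Y)$, in $\cP_N(X;Y)$ and in $\Au(X;Y)$.
\end{corollary}

\begin{proof}
Fix the norm and assume $Y\ne\{0\}$. Let $g$ belong to $\cP_N(X;Y)$ or $\Au(X;Y)$. There are arbitrarily small $q\in\cP_k(X)$ such that $\|g(\cdot)\|+|q|$ attains its supremum on $B_X$ at some $x_0$. Choose $\|y_0\|=1$ and $|\lambda|=1$ with $g(x_0)=\|g(x_0)\|y_0$ and $\lambda q(x_0)=|q(x_0)|$. Then $g+\lambda q(\cdot)y_0$ attains its norm at $x_0$.

Now let $P\in\cP(^NX;Y)$ have norm one, and let $\varepsilon>0$. Take unit vectors $x_0\in X$ and $\ell\in X'$ with $\|P(x_0)\|>1-\varepsilon$ and $\ell(x_0)=1$. Apply Theorem~\ref{th:var} to
$$A=\{u:\ \ell(u)=1,\ \|u\|\le4\},\qquad f(u)=\|P(u)\|-(1+\varepsilon)\|u\|^N.$$
We obtain $q=\sum_{j\le k}q_j$ such that $f+|q|$ attains its maximum, say $-m$, at some $u_0\in A$. We may take $q$ so small that the $N$-homogeneous polynomial $\tilde q=\sum_j\ell^{N-j}q_j$, which agrees with $q$ on $A$, has norm less than $\varepsilon/2$. Then $0<m<2\varepsilon$. For $\|x\|=1$ we have
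\begin{equation}\label{eq:hom}
\|P(x)\|+|\tilde q(x)|+m|\ell(x)|^N\le1+\varepsilon.
\end{equation}
Indeed, if $|\ell(x)|\ge1/4$ this follows by homogeneity from $x/\ell(x)\in A$. Otherwise, the left side is at most $1+\varepsilon/2+2\varepsilon/4$. Equality holds in \eqref{eq:hom} at $u_0/\|u_0\|$. Choosing $y_0$ and $\lambda$ as before, now at $u_0$, we see that $P+(\lambda\tilde q+m\ell^N)y_0$ attains its norm. Its distance to $P$ is less than $3\varepsilon$.
\end{proof}

\section{Spaces with a polynomial Radon-Nikod\'ym property}\label{sec:con}

We shall verify the $\RNP_k$ through the following criterion.

\begin{lemma}\label{lem:crit}
Let $Z$ be a Banach space of scalar functions on a countable set, whose unit ball is compact for pointwise convergence. Let $X$ be a separable closed subspace of $Z$ which is the common zero set of countably many functions $Q\colon Z\to\K$ of the form
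$$Q(z)=\lim_m\lim_nq_{m,n}(z).$$
Assume that, for each $Q$, the polynomials $q_{m,n}$ form a bounded subset of $\cP_k(Z)$ and each depends on finitely many coordinates. Then $X$ has the $\RNP_k$.
\end{lemma}

\begin{proof}
Let $(z_j)$ be a quasi-martingale of degree $k$ in $X$. Almost surely it converges pointwise to a bounded $Z$-valued function $z_\infty$. Fix one of the functions $Q$, and let $M=\sup\|q_{m,n}\|$. By \eqref{eq:stop} and bounded convergence,
$$\bigl|\EE(q_{m,n}(z_\infty)\mid\cF_j)-q_{m,n}(z_j)\bigr|\le Mr_j.$$
Let $n\to\infty$ and then $m\to\infty$. Since $Q(z_j)=0$, we get $|\EE(Q(z_\infty)\mid\cF_j)|\le Mr_j$. Letting $j\to\infty$ gives $Q(z_\infty)=0$ almost surely. Therefore $z_\infty\in X$ almost surely.

Closed balls of $Z$ are pointwise closed and $X$ is separable, so $z_\infty$ is strongly measurable. We have $\|\EE(z_i\mid\cF_j)-z_j\|\le r_j$ for $i\ge j$. Taking pointwise limits gives $\|\EE(z_\infty\mid\cF_j)-z_j\|\le r_j$. The conditional expectations of the Bochner integrable function $z_\infty$ converge to it in norm almost surely. Hence so does $(z_j)$.
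\end{proof}

Before the main construction, let us see that a classical space already separates degree two from degree one. The use of nonlinear functions of the coordinates in this space belongs to the circle of ideas of \cite{GM,GMS}, and we claim no priority for it.

\begin{proposition}
The predual $JT_*$ of the James tree space has the $\RNP_2$. Hence it has the Bishop-Phelps property in degree $N$ if and only if $N\ge2$.
\end{proposition}

\begin{proof}
Regard $Z=JT'$ as a space of functions on the dyadic tree, complexified if necessary. We use the following results of Lindenstrauss and Stegall \cite{LS}. The space $JT_*$, which is the closure of the finitely supported functions in $Z$, fails the RNP. The limits $z(\beta)$ along the branches $\beta$ define a quotient map from $Z$ onto the $\ell_2$ space over the branches, with kernel $JT_*$. In particular, $JT_*$ and the indicators of the branches span a dense subspace of $Z$.

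For a node $s$, the polynomials $\sum_{t\ge s,\,|t|=n}z(t)^2$ are uniformly bounded on $B_Z$. They converge to $\sum_{\beta\ni s}z(\beta)^2$ on that dense subspace, and so everywhere. These limits vanish for all $s$ exactly when the measure $\sum_\beta z(\beta)^2\delta_\beta$ is zero, that is, when $z\in JT_*$. Now apply Lemma~\ref{lem:crit} and Corollary~\ref{cor:BP}.
\end{proof}

\subsection*{A Markov chain and its collisions}

Fix $k\ge2$. Let $\mathcal D$ be a countable dense subset of $B_{\ell_1}$ that consists of finitely supported vectors and contains $0$. For each $v\in\N$ choose $p_v\in\mathcal D$ supported in $\{u:u<v\}$, in such a way that every element of $\mathcal D$ is chosen infinitely often. Denoting the unit vectors by $e_v$, define recursively
\begin{equation}\label{eq:xv}
x_v=e_v+\sum_{u<v}p_v(u)x_u\in c_{00}.
\end{equation}

Let $\Delta=\{0,1\}^\N$ be the compact space of subsets of $\N$. Let $\pi_v$ be the scalar measure on $\Delta$ which is carried by the sets with largest element $v$ and gives the set $\{v=v_0>v_1>\dots>v_r\}$ the mass
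\begin{equation}\label{eq:path}
p_{v_0}(v_1)\,p_{v_1}(v_2)\cdots p_{v_{r-1}}(v_r)\,(1-\|p_{v_r}\|_1).
\end{equation}
Its variation $|\pi_v|$ is a probability. Namely, it is the law of the path of a Markov chain that starts at $v$ and, when at $w$, jumps to $u$ with probability $|p_w(u)|$ and stops with the remaining probability.

Put $\Delta_v=\{\omega\in\Delta:v\in\omega\}$, and identify $\omega\in\Delta_v$ with the pair formed by its \emph{lower part} $\omega\cap[1,v]$ and its \emph{upper part} $\omega\cap(v,\infty)$. Let $\cM$ be the space of finite scalar Borel measures $\mu$ on $\Delta$ such that, for every $v$,
\begin{equation}\label{eq:markov}
\mu|_{\Delta_v}=\pi_v\otimes\mu_v
\end{equation}
for some measure $\mu_v$ on the upper parts. We associate with $\mu\in\cM$ the sequence
$$\hat\mu(v)=\int1\,d\mu_v.$$
Let $s_v(\omega)$ be the conjugate of the sign of the $\pi_v$-mass of $\omega\cap[1,v]$, taken to be zero when that mass is zero. The function $s_v$ is continuous, and $\int\psi\,d\mu_v=\int s_v\psi\,d\mu$ for each continuous function $\psi$ of the upper part. Hence $\cM$ is a weak-star closed subspace of $C(\Delta)'$, on which $\mu\mapsto\hat\mu(v)$ is weak-star continuous.

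The product form of \eqref{eq:path} shows that $\pi_w\in\cM$. It also shows that $\hat\pi_w(v)$ is the sum of $p_{v_0}(v_1)\cdots p_{v_{r-1}}(v_r)$ over all chains $w=v_0>\dots>v_r=v$. These sums satisfy the recursion \eqref{eq:xv}, so
\begin{equation}\label{eq:pix}
\hat\pi_w=x_w.
\end{equation}

We now consider $k$ paths at once. Write $\mu^k$ for the product measure on $\Delta^k$, so that $|\mu^k|=|\mu|^k$. On $\Delta^k$, define the set of collisions $I=\omega_1\cap\dots\cap\omega_k$ and the events
$$H_{m,n}=\{I\cap[m,n]\ne\emptyset\},\qquad H=\{I\text{ is infinite}\}.$$
By \eqref{eq:markov}, on the event $\{v\in I\}$ we have
\begin{equation}\label{eq:prod}
\mu^k=\pi_v^k\otimes\mu_v^k\qquad\text{and}\qquad|\mu|^k=|\pi_v|^k\otimes|\mu_v|^k.
\end{equation}

A \emph{weight} is a finitely supported $\gamma\colon\N\to[0,\infty)$ such that
$$\int\sum_{u\in I}\gamma(u)\,d|\pi_w|^k\le1\qquad\text{for every }w\in\N.$$
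For a scalar sequence $z$, put
$$\|z\|_E=\sup\Bigl\{\Bigl(\sum_u\gamma(u)|z(u)|^k\Bigr)^{1/k}:\ \gamma\text{ is a weight}\Bigr\}.$$
Each $e_u$ is a weight, and every weight is bounded by $1$. Therefore
\begin{equation}\label{eq:E}
\|z\|_\infty\le\|z\|_E\le\|z\|_{\ell_k}.
\end{equation}
The function $\|\cdot\|_E$ is lower semicontinuous for pointwise convergence. Let $E$ be the Banach lattice where it is finite, and let $E_0\subset c_0$ be the closure of $c_{00}$ in $E$. We write
$$d(z)=\dist_E(z,E_0)=\lim_m\|z1_{[m,\infty)}\|_E.$$

\begin{lemma}\label{lem:upper}
For $\mu\in\cM$ we have $\|\hat\mu\|_E\le\|\mu\|$ and $d(\hat\mu)^k\le|\mu|^k(H)$.
\end{lemma}

\begin{proof}
Let $\gamma$ be a weight. Since $|\hat\mu(u)|^k\le\|\mu_u\|^k=|\mu|^k\{u\in I\}$,
$$\sum_{u=m}^n\gamma(u)|\hat\mu(u)|^k\le\int_{H_{m,n}}\ \sum_{u\in I\cap[m,n]}\gamma(u)\,d|\mu|^k.$$
Split $H_{m,n}$ according to the \emph{largest} element $v$ of $I\cap[m,n]$. Within $\{v\in I\}$, the corresponding piece is determined by the upper parts. On this piece the integrand depends only on the lower parts, and its $|\pi_v|^k$-integral is at most $1$. By \eqref{eq:prod}, the integral over the piece is at most its measure. Thus $\|\hat\mu1_{[m,n]}\|_E^k\le|\mu|^k(H_{m,n})$. Let $n\to\infty$, and then either take $m=1$ or let $m\to\infty$.
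\end{proof}

Let $F$ be the closure of $\{\hat\mu:\mu\in\cM\}$ in $E$. The next lemma is the key point: on $F$, the distance to $E_0$ is computed by polynomials of degree $k$. Fix a countable dense subset $\Phi$ of the unit ball of $C(\Delta^k)$, consisting of functions of finitely many coordinates.

\begin{lemma}\label{lem:key}
For each $\phi\in\Phi$ and all large $m\le n$ there are $k$-homogeneous polynomials $q_{\phi,m,n}$ of norm at most $1$ on $E$, depending only on the coordinates in $[m,n]$, with the following property. For every $z\in F$ the limits $Q_\phi(z)=\lim_m\lim_nq_{\phi,m,n}(z)$ exist, and
$$\sup_{\phi\in\Phi}|Q_\phi(z)|=d(z)^k.$$
\end{lemma}

\begin{proof}
Take $m$ so large that $\phi$ depends only on coordinates smaller than $m$. For $m\le v\le n$, put
$$R_v=\{I\cap[m,v)=\emptyset\},\qquad a_v=\int_{R_v}\phi\,d\pi_v^k,\qquad\gamma(v)=|\pi_v|^k(R_v),$$
and set $\gamma=0$ outside $[m,n]$. Define
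$$q_{\phi,m,n}(z)=\sum_{v=m}^na_vz(v)^k.$$
This time split $H_{m,n}$ according to the \emph{smallest} element of $I\cap[m,n]$. The pieces are the sets $\{v\in I\}\cap R_v$, and both $R_v$ and $\phi$ are determined by the lower parts. Hence \eqref{eq:prod} gives, for $\mu\in\cM$,
\begin{equation}\label{eq:int}
q_{\phi,m,n}(\hat\mu)=\int_{H_{m,n}}\phi\,d\mu^k
\end{equation}
and
$$\sum_v\gamma(v)\,|\mu|^k\{v\in I\}=|\mu|^k(H_{m,n}).$$
The last identity, applied to the measures $\pi_w$, shows that $\gamma$ is a weight. As $|a_v|\le\gamma(v)$, the polynomial $q_{\phi,m,n}$ has norm at most $1$ on $E$.

By \eqref{eq:int}, $Q_\phi(\hat\mu)$ exists and equals $\int_H\phi\,d\mu^k$. So Lemma~\ref{lem:upper} yields
$$\sup_\phi|Q_\phi(\hat\mu)|=|\mu|^k(H)\ge d(\hat\mu)^k.$$
The polynomials $q_{\phi,m,n}$ have a common Lipschitz constant on each bounded subset of $E$. Therefore the limits exist on all of $F$, and $\sup_\phi|Q_\phi|\ge d^k$ there. The reverse inequality follows from $|q_{\phi,m,n}(z)|\le\|z1_{[m,\infty)}\|_E^k$.
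\end{proof}

\subsection*{The spaces $X_k$}

Lemma~\ref{lem:key} says nothing about sequences outside $F$. Interpolation will keep all bounded pointwise limits inside $F$. Let $\theta=1-k^{-2}$ and, for a scalar sequence $z$ and $t\ge1$, define
$$K(t,z)=\inf_{\mu\in\cM}\bigl(\|\mu\|+t\|z-\hat\mu\|_E\bigr),\qquad\|z\|=\sum_{j=0}^\infty2^{-j\theta}K(2^j,z).$$
We set
$$Z_k=\{z:\ \|z\|<\infty\}\qquad\text{and}\qquad X_k=Z_k\cap E_0,$$
both with the norm $\|\cdot\|$.

\begin{theorem}\label{th:Xk}
The space $X_k$ is a separable Banach space with the $\RNP_k$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:upper}, $\|z\|_E\le K(t,z)\le t\|z\|_E$. In particular, $\|z\|_\infty\le\|z\|_E\le\|z\|$. Each $K(t,\cdot)$ is pointwise lower semicontinuous. Indeed, a bounded sequence in $\cM$ has a weak-star convergent subsequence, along which the associated sequences $\hat\mu$ converge pointwise, and both norms in the infimum are lower semicontinuous. Consequently $B_{Z_k}$ is pointwise compact, and so $Z_k$ is complete.

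The subspace $X_k$ is closed in $Z_k$. It embeds isometrically in the $\ell_1$-sum of the separable spaces $(E_0,2^{-j\theta}K(2^j,\cdot))$, so it is separable. Finally, for $z\in Z_k$,
$$\dist_E(z,F)\le2^{-j}K(2^j,z)\le2^{-j(1-\theta)}\|z\|\longrightarrow0.$$
Thus $Z_k\subset F$. By Lemma~\ref{lem:key}, $X_k$ is the common zero set in $Z_k$ of the functions $Q_\phi$, and Lemma~\ref{lem:crit} applies.
\end{proof}

Polynomials of lower degree behave quite differently on $X_k$.

\begin{proposition}\label{prop:thick}
The absolutely convex hull $C$ of $\{x_v:v\in\N\}$ is a $(k-1)$-thick subset of $X_k$. Moreover, $X_k$ fails the convex point of continuity property.
\end{proposition}

\begin{proof}
For $\mu\in\cM$ we have $K(t,\hat\mu)\le\min(\|\mu\|,t\|\hat\mu\|_E)$. Summing two geometric series, we find a constant $M$ such that
$$\|\hat\mu\|\le M\|\mu\|^{1-\theta}\|\hat\mu\|_E^\theta.$$
By \eqref{eq:pix}, $\|x_v\|\le M$, so $C$ is bounded. By \eqref{eq:xv}, each $e_v$ is of the form $\hat\mu$ with $\|\mu\|\le2$. Together with \eqref{eq:E}, this gives, for distinct $v_1,\dots,v_m$ and any signs,
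$$\Bigl\|\sum_{i=1}^m\pm e_{v_i}\Bigr\|\le2Mm^\alpha,\qquad\alpha=1-\theta+\frac\theta k=\frac1k+\frac{k-1}{k^3}<\frac1{k-1}.$$

Let $h$ be a $j$-homogeneous polynomial on $X_k$, where $1\le j\le k-1$, and let $\check h$ be its symmetric form. With independent random signs $\epsilon_i^l$ we have
$$\sum_{i=1}^mh(e_{v_i})=\EE\,\check h\Bigl(\sum_i\epsilon^1_ie_{v_i},\dots,\sum_i\epsilon_i^{j-1}e_{v_i},\sum_i\epsilon_i^1\cdots\epsilon_i^{j-1}e_{v_i}\Bigr).$$
The right side is $O(m^{j\alpha})=o(m)$. So no subsequence of the bounded sequence $(h(e_v))$ has a nonzero limit, that is, $h(e_v)\to0$. By Taylor's formula,
\begin{equation}\label{eq:null}
q(g+e_v)\longrightarrow q(g)\qquad(g\in X_k,\ q\in\cP_{k-1}(X_k)).
\end{equation}

The vectors $g=\sum_up(u)x_u$, with $p\in\mathcal D$, are dense in $C$. For each of them, $g+e_v=x_v\in C$ for infinitely many $v$. Let $L\subset X_k$ be finite-dimensional. The coordinate functionals have norm at most $1$ and, as $X_k\subset c_0$, they tend to zero uniformly on bounded subsets of $L+\K g$. Hence $\liminf_v\dist(g+e_v,L)\ge1$. Now \eqref{eq:null} gives \eqref{eq:thick} with $c=1/2$.

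Finally, $(e_v)$ is weakly null and $\|e_v\|\ge1$. Every nonempty relatively weakly open subset of $\overline C$ contains a pair $g$, $g+e_v$ as above, and so has diameter at least $1$.
\end{proof}

\section{Counterexamples to Bishop-Phelps theorems for self-mappings}\label{sec:neg}

We show that a thick set gives a counterexample from the space into itself. Two auxiliary dimensions allow a single norm to be flat near one point and rotund near another, and the mapping sends the first region into the second. The rotund part is built from distances to finite-dimensional subspaces, as in the arguments of Bourgain and Huff \cite{Bo,Hu}.

\begin{lemma}\label{lem:renorm}
Suppose that $X$ contains a separable, absolutely convex, $N$-thick set. Then $X$ has an equivalent norm such that, for every integer $1\le j\le N$, norm attaining mappings are dense neither in $\cP(^jX;X)$ nor in $\cP_j(X;X)$. If $N=\infty$, they are not dense in $\Au(X;X)$ either.
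\end{lemma}

\begin{proof}
Write $X=V\oplus\K^2$, with elements $(u,s,t)$. By Remark~\ref{rem:thick}, there is a separable absolutely convex set $C\subset\frac12B_V$ which is $N$-thick in $V$, with some constant $c<1/2$. Put $\varepsilon=c/8$ and $D=\overline{C+\varepsilon B_V}\subset B_V$. Then $D$ is $N$-thick with constant $c$, and it is the unit ball of an equivalent norm $\rho\ge\|\cdot\|$ on $V$.

Choose finite-dimensional subspaces $L_1\subset L_2\subset\cdots$ of $V$ with $C\subset\overline{\bigcup_nL_n}$. Measuring distances in the original norm, define
\begin{align*}
\sigma(u,s,t)&=\Bigl(4|t|^2+\sum_{n=1}^\infty2^{-n-2}\dist(u,L_n)^2\Bigr)^{1/2},\\
\tn{(u,s,t)}&=\max\bigl\{\max(\rho(u),|s|)+|t|,\ \sigma(u,s,t)\bigr\}.
\end{align*}
Here $\sigma$ is a seminorm with $2|t|\le\sigma\le2|t|+\|u\|/2$, and $\tn\cdot$ is an equivalent norm on $X$. From now on, norms of mappings refer to $\tn\cdot$. Consider the $j$-homogeneous polynomial
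$$P(u,s,t)=s^{j-1}(u,0,8s).$$
On the unit ball, $\tn{P(u,s,t)}\le1+16|s|^j$, while $\tn{P(0,1,0)}=16$.

Suppose that a mapping $g$, in one of the classes of the statement, satisfies $\|g-P\|<\varepsilon$ and attains its norm at $(u_0,s_0,t_0)$. The preceding estimates give $|s_0|^j\ge7/8$. Therefore $|t_0|\le1/8$. Put $r=1-|t_0|$ and $\lambda=s_0^{j-1}$, so that $r$ and $|\lambda|$ lie in $[7/8,1]$. Then $u_0\in rD$, and $(u,s_0,t_0)$ lies in the unit ball for every $u\in rD$. For such $u$, write
$$G(u)=g(u,s_0,t_0)=(a(u),b(u),h(u)).$$
We have $\rho(a(u)-\lambda u)<\varepsilon$, $|b(u)|<\varepsilon$ and $|h(u)|>7-\varepsilon$. It follows that $\tn{G(u)}=\sigma(G(u))$. Hence
$$\sigma(G(u))\le\sigma(G(u_0))=\|g\|\qquad(u\in rD).$$

Fix $n$ with $\dist(u_0,L_n)<2\varepsilon$, and choose a linear functional $\psi$ with $|\psi|\le\sigma$ and $\psi(G(u_0))=\|g\|$. The function $\psi\circ G$ is a polynomial of degree at most $N$, or a uniform limit of such polynomials on $rD$. By thickness, there are $u_i\in rD$ with
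$$\dist(u_i,L_n)>rc\qquad\text{and}\qquad\re\psi(G(u_i))\longrightarrow\|g\|.$$
Write $\sigma(x)=\|\Sigma(x)\|_2$, where $\Sigma(x)$ is the sequence of seminorms in the definition of $\sigma$. Then
$$\|\Sigma(G(u_i))+\Sigma(G(u_0))\|_2\ge\sigma(G(u_i)+G(u_0))\longrightarrow2\|g\|.$$
By the parallelogram law, $\Sigma(G(u_i))\to\Sigma(G(u_0))$ in $\ell_2$. In particular,
$$\dist(a(u_i),L_n)\longrightarrow\dist(a(u_0),L_n)<3\varepsilon=3c/8.$$
However, $\dist(a(u_i),L_n)\ge|\lambda|rc-\varepsilon>5c/8$ for all $i\ge1$. This is a contradiction.
\end{proof}

\subsection*{Counterexamples below the critical degree}

\begin{proof}[Proof of Theorems A and B]
Part (a) of Theorem A follows from Theorem~\ref{th:Xk} and Corollary~\ref{cor:BP}. The remaining assertions of that theorem follow from Proposition~\ref{prop:thick} and Lemma~\ref{lem:renorm}. The equivalence in Theorem B is contained in Theorem~\ref{th:var}. Finally, $X_k$ has the $\RNP_k$, and it fails the $\RNP_{k-1}$ by Theorem A(b) and Corollary~\ref{cor:BP}.
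\end{proof}

The holomorphic case can be separated from all finite degrees at once.

\begin{corollary}
Let $X$ be the $\ell_1$-sum of the complex spaces $X_k$, $k\ge2$. Then $X$ fails the Bishop-Phelps property in every degree. Nevertheless, norm attaining functions are dense in $\Au(X;Y)$ for every equivalent norm on $X$ and every $Y$.
\end{corollary}

\begin{proof}
The first assertion follows from Proposition~\ref{prop:thick}, Remark~\ref{rem:thick} and Lemma~\ref{lem:renorm}.

For the second, note that a sequence in $X$ which is a quasi-martingale of every degree converges almost surely. This is shown by the proof of Lemma~\ref{lem:crit}, applied to the $\ell_1$-sum of the spaces $Z_k$ and to the functions $Q_\phi$ of all the summands.

Now fix an equivalent norm and $g\in\Au(X;Y)$. Repeat the proof of (i)$\Rightarrow$(ii) in Theorem~\ref{th:var} for $A=B_X$ and $f=\|g(\cdot)\|$, with $q$ ranging over $\Au(X)$. At step $n$, use \eqref{eq:claim} for $h\in B_{\cP_{n+1}(X)}$ and separate in $G_{n+1}$. If some $U_c$ were not dense, we would obtain a nowhere convergent sequence satisfying \eqref{eq:qm} whenever $k\le n+1$. It would be a quasi-martingale of every degree, which is impossible. So $\|g(\cdot)\|+|q|$ attains its supremum for arbitrarily small $q\in\Au(X)$, and we conclude as in Corollary~\ref{cor:BP}.
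\end{proof}

\subsection*{Counterexamples on general spaces}

\begin{proof}[Proof of Theorem C]
(a) The RNP implies denseness by \cite{Bo}, or by Corollary~\ref{cor:BP}. If $X$ fails the RNP, it contains a separable closed bounded convex set $C_0$ which is not dentable. By a theorem of Huff and Morris \cite{HM}, there is $\varepsilon>0$ such that no slice of $C_0$ can be covered by finitely many sets of diameter less than $\varepsilon$. For finite-dimensional $L$, the set $\{x\in C_0:\dist(x,L)\le\varepsilon/3\}$ does admit such a covering. Hence $C_0$ is $1$-thick. So is its absolutely convex hull $C$, because $\sup_C\re x'=\sup_{|\lambda|=1}\sup_{\lambda C_0}\re x'$ for $x'\in X'$. Apply Lemma~\ref{lem:renorm}.

(b) Let $T\colon L_1[0,1]\to X$ fail to be completely continuous. Weakly null sequences in $L_1$ are uniformly integrable, so $T$ is not compact on the unit ball of $L_\infty$. Passing to real or imaginary parts, we find a weak-star null sequence of real functions $|f_n|\le1$ and functionals $x_n'\in B_{X'}$ with $\inf_nx_n'(Tf_n)>0$. We may assume that $f_nT'x_n'$ converges weak-star in $L_\infty$ to some $w$. Since $\int w>0$, there are a scalar $w_0\ne0$ and a set $A$ of positive measure on which $|w-w_0|\le|w_0|/4$. By Lemma~\ref{lem:renorm}, it suffices to prove that $C=T(B_{L_1(A)})$ is $\infty$-thick.

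Let $h\in L_1(A)$ have norm one. Choose $B\subset A$ with $\int_B|h|\ge1/4$ on which $h$ takes values in a single quadrant. Then
$$\Bigl|\int_Bhw\Bigr|\ge|w_0|\Bigl(\frac1{\sqrt2}-\frac14\Bigr)\int_B|h|\ge\frac{|w_0|}{10}.$$
The functions $u_n=1_Bhf_n$ are weakly null, and $x_n'(Tu_n)\to\int_Bhw$. Thus $\liminf_n\|Tu_n\|\ge|w_0|/10$. By compactness and weak lower semicontinuity of the norm, every weakly null sequence $(y_n)$ satisfies $\liminf_n\dist(y_n,L)\ge\frac12\liminf_n\|y_n\|$ for finite-dimensional $L$. Also, $\|h+u_n\|_1=\int|h|(1+1_Bf_n)\to1$. Therefore the unit vectors $h_n=(h+u_n)/\|h+u_n\|_1$ converge weakly to $h$, and
$$\liminf_n\dist(Th_n,L)\ge|w_0|/20$$
for every finite-dimensional $L\subset X$.

Scalar polynomials on a space with the Dunford-Pettis property, such as $L_1$, are weakly sequentially continuous \cite{Ry}. Hence $q(Th_n)\to q(Th)$ for each polynomial $q$ on $X$. This proves \eqref{eq:thick} at $x=Th$, with $c=|w_0|/21$. Every element of $B_{L_1(A)}$ is the weak limit of a sequence of unit vectors, so the same continuity gives \eqref{eq:thick} on all of $C$.
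\end{proof}

In summary, for each $k$ we have
$$\RNP_k\ \Rightarrow\ \text{Bishop-Phelps property in degree }k\ \Rightarrow\ \text{complete continuity property}.$$
Theorem B reverses the first implication when arbitrary closed bounded sets are allowed in place of unit balls. For unit balls alone and $k\ge2$, we do not claim such a converse.

\begin{thebibliography}{99}

\bibitem{AAGM} M. D. Acosta, J. Alaminos, D. Garc\'ia and M. Maestre, \emph{On holomorphic functions attaining their norms}, J. Math. Anal. Appl. 297 (2004), 625--644.

\bibitem{AAP} M. D. Acosta, F. J. Aguirre and R. Pay\'a, \emph{There is no bilinear Bishop-Phelps theorem}, Israel J. Math. 93 (1996), 221--227.

\bibitem{AOR} S. Argyros, E. Odell and H. Rosenthal, \emph{On certain convex subsets of $c_0$}, Lecture Notes in Math. 1332, Springer, 1988, 80--111.

\bibitem{BP} E. Bishop and R. R. Phelps, \emph{A proof that every Banach space is subreflexive}, Bull. Amer. Math. Soc. 67 (1961), 97--98.

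\bibitem{Bo} J. Bourgain, \emph{On dentability and the Bishop-Phelps property}, Israel J. Math. 28 (1977), 265--271.

\bibitem{CM} D. Carando and M. Mazzitelli, \emph{Bounded holomorphic functions attaining their norms in the bidual}, Publ. Res. Inst. Math. Sci. 51 (2015), 489--512.

\bibitem{CK} Y. S. Choi and S. G. Kim, \emph{Norm or numerical radius attaining multilinear mappings and polynomials}, J. London Math. Soc. 54 (1996), 135--147.

\bibitem{CLS} Y. S. Choi, H. J. Lee and H. G. Song, \emph{Bishop's theorem and differentiability of a subspace of $C_b(K)$}, Israel J. Math. 180 (2010), 93--118.

\bibitem{DU} J. Diestel and J. J. Uhl, Jr., \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

\bibitem{Fa} J. Falc\'o, \emph{Density of polynomials whose Aron-Berner extensions attain their norms}, arXiv:2610.18117 (2026).

\bibitem{GLM} N. Ghoussoub, J. Lindenstrauss and B. Maurey, \emph{Analytic martingales and plurisubharmonic barriers in complex Banach spaces}, Contemp. Math. 85 (1989), 111--130.

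\bibitem{GM} N. Ghoussoub and B. Maurey, \emph{Plurisubharmonic martingales and barriers in complex quasi-Banach spaces}, Ann. Inst. Fourier 39 (1989), 1007--1060.

\bibitem{GMS} N. Ghoussoub, B. Maurey and W. Schachermayer, \emph{Pluriharmonically dentable complex Banach spaces}, J. Reine Angew. Math. 402 (1989), 76--127.

\bibitem{Hu} R. E. Huff, \emph{On non-density of norm-attaining operators}, Rev. Roumaine Math. Pures Appl. 25 (1980), 239--241.

\bibitem{HM} R. E. Huff and P. D. Morris, \emph{Geometric characterizations of the Radon-Nikod\'ym property in Banach spaces}, Studia Math. 56 (1976), 157--164.

\bibitem{JP} M. Jim\'enez-Sevilla and R. Pay\'a, \emph{Norm attaining multilinear forms and polynomials on preduals of Lorentz sequence spaces}, Studia Math. 127 (1998), 99--112.

\bibitem{Li} J. Lindenstrauss, \emph{On operators which attain their norm}, Israel J. Math. 1 (1963), 139--148.

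\bibitem{LS} J. Lindenstrauss and C. Stegall, \emph{Examples of separable spaces which do not contain $\ell_1$ and whose duals are non-separable}, Studia Math. 54 (1975), 81--105.

\bibitem{PX} G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, Lecture Notes in Math. 1267, Springer, 1987, 185--209.

\bibitem{Ry} R. A. Ryan, \emph{Dunford-Pettis properties}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. 27 (1979), 373--379.

\bibitem{St} C. Stegall, \emph{Optimization of functions on certain subsets of Banach spaces}, Math. Ann. 236 (1978), 171--176.

\end{thebibliography}

\end{document}
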